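\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\mathbf{e}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A counterexample in the David--Semmes problem]{A counterexample in the David--Semmes problem for elliptic homogeneous kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\geq 2$ and $0<s\leq d-1$ we construct an odd kernel $K(z)=P(z)/|z|^{k+s}$, with $P$ a homogeneous polynomial map of degree $k$, such that neither $K$ nor its Fourier transform has a zero, and yet the singular integral with kernel $K$ is $L^{2}$ bounded on an Ahlfors--David regular Cantor set of dimension $s$ in $\R^{d}$. When $s$ is an integer this set is purely unrectifiable. Thus the David--Semmes problem for elliptic homogeneous kernels has a negative answer in every dimension and codimension. Moreover, the principal values diverge almost everywhere, and boundedness on some regular Cantor set holds for an open set of kernels. The proof starts from a kernel with flat spots, and redistributes a Cantor measure until its transform has the same mean on every cell.
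\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the question of whether ellipticity enables a single singular integral to detect rectifiability. We begin with some history. A measure $\mu$ on $\R^{d}$ with support $E$ is \emph{$s$-regular}, in the sense of Ahlfors and David, if $\mu(B(x,r))\approx r^{s}$ for $x\in E$ and $0<r<\operatorname{diam}E$. For an odd kernel $K$, homogeneous of degree $-s$, set
\[
T_{\varepsilon}f(x)\equiv\int_{|x-y|>\varepsilon}K(x-y)f(y)\,d\mu(y),
\]
and consider the norm inequality
\begin{equation}\label{norm}
\sup_{\varepsilon>0}\|T_{\varepsilon}f\|_{L^{2}(\mu)}\leq\mathfrak{N}\,\|f\|_{L^{2}(\mu)}.
\end{equation}

For integer $s$, David and Semmes \cite{DaSe} proved that an $s$-regular measure is uniformly rectifiable if and only if \emph{all} smooth odd Calder\'{o}n--Zygmund convolution kernels give bounded operators. Their problem, see \cite{DaSe2}, asks whether \emph{one} kernel is enough, the prime candidate being the Riesz kernel $z/|z|^{s+1}$. For that kernel the answer is yes when $s=1$, by Mattila, Melnikov and Verdera \cite{MaMeVe}, and when $s=d-1$, by Nazarov, Tolsa and Volberg \cite{NaToVo}. A solution in the remaining codimensions has been announced in \cite{Op}. When $s$ is not an integer, Vihtil\"{a} \cite{Vi} showed that the Riesz kernel fails (\ref{norm}) for every $s$-regular measure. Other planar kernels that detect rectifiability were found in \cite{ChMaPrTo} and \cite{ChuMaTo}, and \cite{To} surveys the subject.

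In the opposite direction, David \cite{Da} built kernels that are bounded on the four corner Cantor set and have no principal values there, but they are not homogeneous. Chousionis \cite{Cho} obtained homogeneous examples on Sierpi\'{n}ski gaskets of dimension less than one. Huovinen \cite{Hu} found homogeneous kernels that are bounded on a subset of positive length of a purely unrectifiable $1$-regular set, but they vanish along lines. Jaye and Nazarov \cite{JaNa} showed that the elliptic kernel $\overline{z}/z^{2}$ is bounded on a purely unrectifiable set of positive and finite length, and Mateu and Prat \cite{MaPr} extended this to $\R^{d}$. These last sets are not regular, since their errors are made summable by letting the ratio of consecutive scales tend to zero. The table summarizes the situation.
\[
\begin{array}{|l|c|c|c|c|}
\hline
& \text{homogeneous} & \text{elliptic} & \text{regular set} & \text{integer }s\\ \hline
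\text{\cite{Da}} & \text{no} & & \text{yes} & \text{yes}\\
\text{\cite{Cho}} & \text{yes} & \text{no} & \text{yes} & \text{no}\\
\text{\cite{Hu}} & \text{yes} & \text{no} & \text{yes} & \text{yes}\\
\text{\cite{JaNa}} & \text{yes} & \text{yes} & \text{no} & \text{yes}\\
\text{Theorem \ref{main}} & \text{yes} & \text{yes} & \text{yes} & \text{yes}\\ \hline
\end{array}
\]

To our knowledge it has remained open, even for $s=1$ in the plane, whether every elliptic homogeneous kernel detects rectifiability in the original setting of David and Semmes, that of regular measures. We show that the answer is no. The difficulty is that a regular Cantor set has no sequence of parameters tending to zero, so that the interactions at each scale must be brought into exact balance. Moreover, elliptic homogeneous kernels have no flat spots, because $z\cdot\nabla K=-sK$. Nor should one expect to fix the set first, since on a given self-similar set unboundedness is the typical behaviour \cite{ChUr}.

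Our kernels are built for the purpose, and we claim nothing about a kernel given in advance. We also leave open the following range, which contains no integers.

\begin{conjecture}
Theorem \ref{main} below remains true for $d-1<s<d$.
\end{conjecture}

\subsection{Statements of theorems}

Let $\mathcal{K}_{s}$ be the Banach space of odd $C^{1}$ maps $K:\R^{d}\setminus\{0\}\rightarrow\R^{d}$ that are homogeneous of degree $-s$, with norm $\|K\|\equiv\sup_{|z|=1}(|K(z)|+|\nabla K(z)|)$.

\begin{definition}
A smooth kernel $K\in\mathcal{K}_{s}$ is \emph{elliptic} if both $|K(z)|\gtrsim|z|^{-s}$ and $|\widehat{K}(\xi)|\gtrsim|\xi|^{s-d}$. An \emph{$s$-regular Cantor measure} is an $s$-regular probability measure whose support is compact and totally disconnected and, if $s$ is an integer, purely $s$-unrectifiable.
\end{definition}

The condition on $\widehat{K}$ excludes the kernels that integrate to zero along a family of parallel lines, and so annihilate cylinders.

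\begin{theorem}\label{main}
Let $d\geq2$ and $0<s\leq d-1$. There is a homogeneous polynomial map $P:\R^{d}\rightarrow\R^{d}$ of odd degree $k$, and an $s$-regular Cantor measure $\mu$, such that the kernel $K(z)=P(z)/|z|^{k+s}$ is elliptic and satisfies the norm inequality (\ref{norm}). Furthermore, $\lim_{\varepsilon\rightarrow0}T_{\varepsilon}\mathbf{1}(x)$ \textbf{fails} to exist for $\mu$-almost every $x$.
\end{theorem}

We deduce this from a stability theorem.

\begin{theorem}\label{stable}
Let $d\geq2$ and $0<s\leq d-1$, and let $\mathcal{B}_{s}$ be the set of $K\in\mathcal{K}_{s}$ that satisfy (\ref{norm}) for some $s$-regular Cantor measure.
\begin{enumerate}
\item The set $\mathcal{B}_{s}$ has nonempty interior in $\mathcal{K}_{s}$.
\item Every kernel in $\mathcal{K}_{s}$, in particular the Riesz kernel, agrees with a kernel in $\mathcal{B}_{s}$ outside an arbitrarily narrow double cone.
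\end{enumerate}
\end{theorem}

So no property shared by a dense set of kernels in $\mathcal{K}_{s}$ can guarantee a positive answer to the David--Semmes problem.

The starting point of the proof is the idea with which Sawyer, Shen and Uriarte-Tuero \cite{SaShUr} showed that the energy condition is not necessary in the two weight theory. They flatten a kernel, so that the interaction of two cells of a Cantor set ignores their fine structure. They then redistribute the Cantor measure so that its transform vanishes in the gaps, and readjust the rest of the construction to the new masses. Their flat spots are placed at a sequence of \emph{distances}, which homogeneity forbids. We proceed as follows.

\begin{itemize}
\item We place the flat spots at a lattice of \emph{slopes}. Two parallel grids of cells, which we call a frame, see each other only through these spots, where the kernel is affine up to a negligible error. Their interaction then depends only on masses and barycentres.

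\item A frame is rigid: by redistributing its masses and slightly moving its cells, we can cancel any small exterior field up to a constant. The exterior field on a cell is nearly linear and invertible, so a translation of the frame cancels the constant too.

\item When $s=d-1$, the cells of a single frame are too large to fit in the flat spots. We therefore share the mass among $M$ frames, each with its own flattened kernel. Every frame now feels all of the kernels, and these stray fields cannot be made small in absolute value. We give the frames different tilts and incommensurable sizes, and the stray fields then cancel by oscillation. This is the main step.

\item A fixed point theorem performs the redistribution in all generations at once. The size of each cell is tied to its new mass, which preserves regularity.

\item The whole argument tolerates a small perturbation of the kernel. Thus the flat spots can be discarded at the end in favour of an elliptic polynomial kernel.
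\end{itemize}

Measures whose transform is constant on their support are the reflectionless measures studied by Jaye and Nazarov \cite{JaNa2}. The geometry of a Cantor set has been tuned to make its logarithmic potential constant by David, Jeznach and Julia \cite{DaJeJu} and by Cai, Jeznach and Tolsa \cite{CaJeTo}. The linear system governing a frame is that of parallel redrawings in rigidity theory, see \cite{Wh}.

Sections \ref{S cantor} to \ref{S redist} prove part (1) of Theorem \ref{stable}. The last section derives part (2) and Theorem \ref{main}.

\section{A family of Cantor measures}\label{S cantor}

We write $z=(z_{h},z_{d})\in\R^{d-1}\times\R$. The closed unit ball is $\B$, the standard basis is $e_{1},\dots,e_{d}$, and $\E$ denotes an average. There are three parameters, chosen in this order: an integer $M\geq1$, a small number $\eta>0$, and a large integer $n$. Constants $C$, and those implicit in $O(\cdot)$ and $\gtrsim$, depend only on $d$ and $s$. The constants in $C_{M}$ and $O_{M}(\cdot)$ may also depend on $M$, but never on $\eta$ or $n$. Put
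\[
N\equiv2Mn^{d-1},\qquad\kappa\equiv nN^{-1/s}.
\]
If $s=d-1$, then $\kappa=(2M)^{-1/s}$, and we take $M$ large. If $s<d-1$, we take $M=1$, and then $\kappa\rightarrow0$ as $n\rightarrow\infty$. In both cases we may assume that $\kappa$ is as small as we please in terms of $d$ and $s$.

\subsection{Plates and frames}

Divide $Q\equiv[-\frac12,\frac12]^{d-1}$ into $n^{d-1}$ congruent cubes, and let $X$ be the set of their centres. The \emph{standard frame} is $\Pi\equiv X\times\{\pm\frac12\}$. It consists of an upper and a lower \emph{plate}. We call two points \emph{neighbours}, written $p\sim\widetilde{p}$, if they lie on the same plate at distance $\frac1n$.

For $\alpha\in\R^{2}$ with $|\alpha|\leq\frac18$ define weights on $\Pi$ by
\[
\rho_{\alpha}(p)\equiv
\begin{cases}
1 & \text{if }p_{d}=\frac12,\\
1+\alpha_{1}\cos2\pi p_{1}+\alpha_{2}(\sin2\pi p_{1}+2\sin4\pi p_{1}) & \text{if }p_{d}=-\frac12.
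\end{cases}
\]
Then $\frac12\leq\rho_{\alpha}\leq\frac32$, and $\rho_{\alpha}$ has mean $1$ on each plate. Both trigonometric terms are orthogonal to the function $x$ on $[-\frac12,\frac12]$, so
\begin{equation}\label{centred}
\E_{p\in\Pi}\,\rho_{\alpha}(p)\,p=O(1/n).
\end{equation}
The frame with index $a\in\{1,\dots,M\}$ will be a translate of $L_{a}\Pi$, where
\[
L_{a}z\equiv\lambda_{a}(z_{h},z_{d}+\theta_{a}z_{1}),\qquad\lambda_{a}\equiv\frac{1}{4d}\Big(1+\frac{a\sqrt2}{M}\Big),\qquad\theta_{a}\equiv\frac{a\eta}{M}.
\]
Note that $|L_{a}^{-1}|\leq8d$, and that $|L_{a}p|\leq\frac14$ for $p\in\Pi$.

\subsection{The construction}

Let $\mathcal{I}\equiv\{1,\dots,M\}\times\Pi$, an alphabet of $N$ letters arranged in $2M$ plates. A \emph{state} assigns to each finite word $w$ in $\mathcal{I}$, including the empty word, and to each frame $a$, three objects: a displacement $u_{w,a}:\Pi\rightarrow\R^{d}$, a redistribution parameter $\alpha_{w,a}\in\R^{2}$, and a translation $v_{w,a}\in\R^{d}$. They are required to satisfy
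\begin{equation}\label{state}
\|u_{w,a}\|_{\infty}\leq C_{1}\kappa,\qquad|\alpha_{w,a}|\leq C_{1}\kappa,\qquad|v_{w,a}|\leq\eta.
\end{equation}
The constant $C_{1}=C_{1}(d,s)$ is specified in Section \ref{S redist}.

Given a state and a letter $i=(a,p)$, define the mass, ratio and base point of the child $wi$ of $w$ by
\[
m_{wi}\equiv\frac{\rho_{\alpha_{w,a}}(p)}{N},\qquad r_{wi}\equiv m_{wi}^{1/s},\qquad z_{wi}\equiv v_{w,a}+L_{a}p.
\]
Thus $\sum_{i}m_{wi}=1$ and $nr_{wi}\approx\kappa$. Set
\[
g_{w}\equiv\sum_{i=(a,p)}m_{wi}\Big(z_{wi}+\frac1nL_{a}u_{w,a}(p)\Big)\in\B,
\]
and define similarities
\[
S_{wi}(y)\equiv z_{wi}+\frac1nZ_{wi}(y),\qquad Z_{wi}(y)\equiv L_{a}u_{w,a}(p)+nr_{wi}(y-g_{wi}).
\]
By (\ref{state}) we have
\begin{equation}\label{small}
|Z_{wi}(y)|\leq C\kappa,\qquad|y|\leq10.
\end{equation}
Base points on one plate are at distance $\gtrsim\frac1n$ from each other. Their heights are $\pm\frac12\lambda_{a}+O(\eta)$, so different plates are at distance $\gtrsim\frac1M$. Hence the balls $S_{wi}(10\B)$, $i\in\mathcal{I}$, are disjoint subsets of $\B$, at distance $\gtrsim\frac1n$ from each other.

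For $w=i_{1}i_{2}\cdots$ let $\Theta_{w}\equiv S_{i_{1}}\circ S_{i_{1}i_{2}}\circ\cdots\circ S_{w}$, and let $\ell_{w}$ be the ratio of this similarity. Define
\[
E\equiv\bigcap_{j\geq0}\ \bigcup_{|w|=j}\Theta_{w}(\B),\qquad E_{w}\equiv E\cap\Theta_{w}(\B).
\]
Let $\mu$ be the probability measure on $E$ with $\mu(E_{w})=\ell_{w}^{s}$ for all $w$. Let $\mu_{w}$ be the image of $\ell_{w}^{-s}\mu|_{E_{w}}$ under $\Theta_{w}^{-1}$, and let $\nu_{wi}$ be the image of $\mu_{wi}$ under $Z_{wi}$. These are probability measures on $\B$, and $\mu_{w}=\sum_{i}m_{wi}(S_{wi})_{\#}\mu_{wi}$.

\begin{lemma}\label{geometry}
For every state, $\mu$ is an $s$-regular Cantor measure. The barycentre of $\mu_{w}$ is $g_{w}$, and for $i=(a,p)$ the barycentre of $\nu_{wi}$ is $L_{a}u_{w,a}(p)$.
\end{lemma}

\begin{proof}
By induction $E\setminus E_{w}$ lies outside $\Theta_{w}(10\B)$, and so
\begin{equation}\label{gaps}
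E\cap\overline{B}(x,r)=E_{w},\qquad x\in E_{w},\quad2\ell_{w}\leq r\leq8\ell_{w}.
\end{equation}
Regularity follows because $(2N)^{-1/s}\leq r_{wi}\leq\frac12$. Clearly $E$ is totally disconnected. If $s$ is an integer and $\Gamma$ is an $s$-dimensional $C^{1}$ submanifold, then the empty annuli in (\ref{gaps}) show that no point of $E\cap\Gamma$ is a point of density of $E\cap\Gamma$ in $\Gamma$. Thus $\mathcal{H}^{s}(E\cap\Gamma)=0$.

If $\overline{y}_{w}$ is the barycentre of $\mu_{w}$, then $\overline{y}_{w}-g_{w}=\sum_{i}m_{wi}r_{wi}(\overline{y}_{wi}-g_{wi})$. Hence $\sup_{w}|\overline{y}_{w}-g_{w}|$ is at most half of itself, and so vanishes.
\end{proof}

\section{The flattened homogeneous kernel}\label{S kernel}

\subsection{The flat spots}

Fix smooth $\Z^{d-1}$-periodic functions $\psi:\R^{d-1}\rightarrow\R^{d-1}$ and $\chi:\R^{d-1}\rightarrow\R$, both of \textbf{mean zero}, such that
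\[
\psi(\tau)=\tau\quad\text{and}\quad\chi(\tau)=1,\qquad|\tau|\leq\tfrac14.
\]
Fix also $\phi\in C_{c}^{\infty}(\R^{d-1})$ equal to $1$ on $[-2,2]^{d-1}$. For $t\in\R^{d-1}$ define $V(t):\R^{d}\rightarrow\R^{d-1}$ by $V(t)\zeta\equiv\zeta_{h}-\zeta_{d}t$, and put $W(t)\equiv V(t)^{\ast}V(t)$. The kernel for the standard frame is
\[
K_{\flat}(z)\equiv\frac{\sgn z_{d}}{|z_{d}|^{s}}\,\phi(t)\,\big\{V(t)^{\ast}\psi(nt)+\chi(nt)\cos(2\pi t_{1})\,e_{1}\big\},\qquad t=\frac{z_{h}}{z_{d}},
\]
extended by zero to $z_{d}=0$. The full flattened kernel is
\[
K_{0}\equiv2M\sum_{c=1}^{M}K_{\flat,c},\qquad K_{\flat,c}(z)\equiv L_{c}K_{\flat}(L_{c}^{-1}z).
\]
These are smooth elements of $\mathcal{K}_{s}$, and $|\nabla K_{\flat,c}(z)|\leq Cn|z|^{-s-1}$. They all vanish on a cone
\[
\mathcal{C}\equiv\{z:|z_{d}|\leq\delta_{0}|z_{h}|\},\qquad\delta_{0}=\delta_{0}(d)>0.
\]
By (\ref{small}), if $i\neq j$ are on the same plate, then $S_{wi}(y)-S_{wj}(y')\in\mathcal{C}$ for all $y,y'\in\B$.

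Now let $p,p'\in\Pi$ lie on opposite plates. Then $p-p'=\sgn(p_{d})(t,1)$, where $t=t(p,p')\in[-1,1]^{d-1}$ is symmetric in $p$ and $p'$, and $nt\in\Z^{d-1}$. We claim that
\begin{equation}\label{flat}
K_{\flat}\Big(p-p'+\frac{\zeta}{n}\Big)=\sgn(p_{d})\cos(2\pi t_{1})\,e_{1}+W(t)\zeta+O\Big(\frac{|\zeta|}{n}\Big),\qquad|\zeta|\leq\frac{1}{8d}.
\end{equation}
Indeed, if $p$ is on the upper plate, then $n$ times the slope of $p-p'+\zeta/n$ equals $nt+V(t)\zeta/(1+\zeta_{d}/n)$, which is within $\frac14$ of the lattice point $nt$. The case of the lower plate follows by oddness.

\subsection{Rigidity of a frame}

In this subsection $\E_{p'}$ is the average over the plate opposite to $p$, and $t=t(p,p')$. In view of (\ref{flat}), we define the force at $p$ due to a displacement $u$ and a redistribution $\alpha$ by
\[
F(u,\alpha)(p)\equiv\E_{p'}\,\rho_{\alpha}(p')\big\{\sgn(p_{d})\cos(2\pi t_{1})\,e_{1}+W(t)(u(p)-u(p'))\big\}.
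\]
The expression in braces is antisymmetric in $p$ and $p'$, so
\begin{equation}\label{newton}
\E_{p\in\Pi}\,\rho_{\alpha}(p)F(u,\alpha)(p)=0.
\end{equation}
The coefficient of $u(p)$ is the matrix $A_{\alpha}(p)\equiv\E_{p'}\rho_{\alpha}(p')W(t)$. It is $C$-Lipschitz on each plate, and
\begin{equation}\label{definite}
C^{-1}I\leq A_{\alpha}(p)\leq CI,
\end{equation}
since $\E_{p'}|V(t)\zeta|^{2}=|\zeta_{h}-\zeta_{d}\E_{p'}t|^{2}+\zeta_{d}^{2}\,\E_{p'}|t-\E_{p'}t|^{2}\approx|\zeta|^{2}$.

We take the norms $\|\cdot\|_{q}$ on $\Pi$ with respect to normalized counting measure, and we write $\|(u,\alpha,\beta)\|_{q}\equiv\|u\|_{q}+|\alpha|+|\beta|$ for $\beta\in\R^{d}$.

\begin{proposition}\label{rigid}
There are $r_{0},C_{0}>0$, depending only on $d$, such that the following holds for all large $n$. To each $h:\Pi\rightarrow\R^{d}$ with $\|h\|_{\infty}\leq r_{0}$ one can assign a triple $\Lambda(h)=(u,\alpha,\beta)$ with $|\alpha|\leq\frac18$ and
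\[
F(u,\alpha)+\beta=h,
\]
in such a way that $\Lambda(0)=0$ and
\begin{align}
\|\Lambda(h)-\Lambda(\widetilde{h})\|_{q}&\leq C_{0}\|h-\widetilde{h}\|_{q},&&q=2,\infty,\label{lip}\\
|u(p)-u(\widetilde{p})|&\leq C_{0}\big(|h(p)-h(\widetilde{p})|+\tfrac1n\big),&&p\sim\widetilde{p}.\label{neigh}
\end{align}
\end{proposition}

\begin{proof}
For $n\geq4$, discrete orthogonality of the trigonometric functions gives $F(u,\alpha)+\beta=\mathcal{L}_{n}(u,\alpha,\beta)+\mathcal{Q}(u,\alpha,\beta)$, where
\begin{align*}
\mathcal{L}_{n}(u,\alpha,\beta)(p)&\equiv\E_{p'}W(t)(u(p)-u(p'))+\tfrac12\mathbf{1}_{\{p_{d}>0\}}(\alpha_{1}\cos2\pi p_{1}+\alpha_{2}\sin2\pi p_{1})\,e_{1}+\beta,\\
\mathcal{Q}(u,\alpha,\beta)(p)&\equiv\E_{p'}(\rho_{\alpha}(p')-1)W(t)(u(p)-u(p')).
\end{align*}
Let $\mathcal{L}$ be given by the same formula as $\mathcal{L}_{n}$ on the continuous frame $Q\times\{\pm\frac12\}$.

We first show that $\mathcal{L}$ maps $L^{2}\times\R^{2}\times\R^{d}$ \emph{onto} $L^{2}$. The self-adjoint operator $u\mapsto\mathcal{L}(u,0,0)$ is multiplication by a smooth positive definite matrix $A(p)$, minus a finite rank operator with polynomial kernel. Hence $\mathcal{L}$ has closed range. Suppose that $u$ is orthogonal to this range, and let $u^{\pm}$ be its restrictions to the two plates. Then $\mathcal{L}(u,0,0)=0$, so $u^{\pm}$ are smooth. Pairing this equation with $u$ gives
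\[
\int_{Q}\int_{Q}\big|V(x-x')(u^{+}(x)-u^{-}(x'))\big|^{2}\,dx\,dx'=0.
\]
Therefore
\[
u^{+}(x)-u^{-}(x')=\gamma(x,x')\,(x-x',1),\qquad\gamma(x,x')\equiv u_{d}^{+}(x)-u_{d}^{-}(x').
\]
Applying $\partial_{x_{j}}\partial_{x_{k}'}$ yields $(\partial_{x_{j}}\gamma)\,e_{k}=(\partial_{x_{k}'}\gamma)\,e_{j}$ for $1\leq j,k\leq d-1$. With $k=j$ we see that $\partial_{x_{j}}\gamma=\partial_{x_{j}'}\gamma$ is constant, since one side depends only on $x$ and the other only on $x'$. If $d\geq3$, then with $k\neq j$ we see that this constant is zero. So in all dimensions $\gamma=\gamma_{0}+\gamma_{1}(x_{1}+x_{1}')$, and
\[
u_{1}^{+}(x)=u_{1}^{-}(0)+\gamma_{0}x_{1}+\gamma_{1}x_{1}^{2}.
\]
But $u_{1}^{+}$ is orthogonal to $\sin2\pi x_{1}$ and $\cos2\pi x_{1}$, which forces $\gamma_{0}=\gamma_{1}=0$. This is where the redistribution of mass is needed. Thus $u$ is constant, and since it is orthogonal to constants, $u=0$.

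Consequently $\mathcal{L}$ has a bounded linear right inverse $\mathcal{R}$ on $L^{2}$. Solving the equation $\mathcal{L}(u,\alpha,\beta)=h$ for $A(p)u(p)$ shows that $\mathcal{R}$ is also bounded for $q=\infty$.

Identify functions on $\Pi$ with step functions, and let $\pi_{n}$ average over the small cubes, leaving $\alpha$ and $\beta$ unchanged. The coefficients of $\mathcal{L}$ are Lipschitz, so $\mathcal{L}_{n}\pi_{n}-\pi_{n}\mathcal{L}$ has norm $O(1/n)$ for $q=2,\infty$. Hence $\mathcal{L}_{n}\pi_{n}\mathcal{R}=I+O(1/n)$ on step functions. A Neumann series now gives a right inverse $\mathcal{R}_{n}$ of $\mathcal{L}_{n}$ with norm at most $C$ for $q=2,\infty$.

Next, $\mathcal{Q}$ is bilinear in $(u,\alpha)$, with $\|\mathcal{Q}\|_{q}\leq C|\alpha|\|u\|_{q}$. So for $\|f\|_{\infty},\|\widetilde{f}\|_{\infty}\leq2r_{0}$ and $r_{0}$ small we have
\[
\|\mathcal{Q}(\mathcal{R}_{n}f)-\mathcal{Q}(\mathcal{R}_{n}\widetilde{f})\|_{q}\leq Cr_{0}\|f-\widetilde{f}\|_{q}\leq\tfrac12\|f-\widetilde{f}\|_{q},\qquad q=2,\infty.
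\]
By the contraction principle, the equation $f+\mathcal{Q}(\mathcal{R}_{n}f)=h$ has a unique solution with $\|f\|_{\infty}\leq2r_{0}$, and $h\mapsto f$ is $2$-Lipschitz in both norms. Then $\Lambda(h)\equiv\mathcal{R}_{n}f$ solves the required equation and satisfies (\ref{lip}). Finally, that equation shows that $A_{\alpha}(p)u(p)-h(p)$ is $C$-Lipschitz on each plate, and (\ref{neigh}) follows from (\ref{definite}).
\end{proof}

\subsection{The exterior fields}

From now on $K$ is an arbitrary kernel in the open ball
\[
\mathcal{U}\equiv\{K\in\mathcal{K}_{s}:\|K-K_{0}\|<\kappa n^{-s-2}\}.
\]
Given a state, define the \emph{exterior field} of the cell $E_{w}$, in the coordinates of that cell, by
\[
H_{w}(y)\equiv\kappa\,\Theta_{w}(y)+\int_{E\setminus E_{w}}K(\Theta_{w}(y)-x)\,d\mu(x),\qquad y\in\B.
\]
The bounded first term is there only to give the root the field $H_{\emptyset}(y)=\kappa y$. Since $\mu(E_{w})=\ell_{w}^{s}$, homogeneity gives
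\begin{equation}\label{recursion}
H_{wi}(y)=H_{w}(S_{wi}(y))+\sum_{j\neq i}m_{wj}\int K\big(S_{wi}(y)-S_{wj}(y')\big)\,d\mu_{wj}(y').
\end{equation}

For $i=(a,p)$, we collect all of the unintended interactions in the \emph{stray field}
\begin{equation}\label{stray}
\sigma_{wi}(\zeta)\equiv2M\sum_{j=(b,p'),\,c}m_{wj}\int K_{\flat,c}\Big(z_{wi}-z_{wj}+\frac{\zeta-\xi}{n}\Big)\,d\nu_{wj}(\xi),\qquad\zeta\in\B.
\end{equation}
Here $j$ runs over the letters not on the plate of $i$, the index $c$ runs from $1$ to $M$, and the terms with $a=b=c$ are \textbf{omitted}. In particular $\sigma_{wi}=0$ if $M=1$. We set $\sigma_{\emptyset}\equiv0$ and $\|\sigma_{w}\|\equiv\sup_{\B}|\sigma_{w}|$. The separation of the plates gives
\begin{equation}\label{trivial}
\|\sigma_{w}\|+\Lip(\sigma_{w})\leq C_{M}.
\end{equation}
Finally, put $B_{\emptyset}\equiv\kappa I$ and $B_{wi}\equiv nr_{wi}L_{a}A_{\alpha_{w,a}}(p)L_{a}^{-1}$. By (\ref{definite}) there is a constant $C_{2}=C_{2}(d,s)$, which does not involve $C_{1}$, such that
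\begin{equation}\label{trap}
|B_{w}|\leq C_{2}\kappa,\qquad|B_{w}^{-1}|\leq\frac{C_{2}}{\kappa},\qquad|B_{wi}-B_{w\widetilde{\imath}}|\leq\frac{C_{2}}{n}\quad\text{for }i\sim\widetilde{\imath}.
\end{equation}

\begin{lemma}\label{fields}
For every state we have $\Lip(H_{w})\leq C_{M}\kappa$, and for $i=(a,p)$ and $y\in\B$,
\begin{equation}\label{expansion}
H_{wi}(y)=H_{w}(z_{wi})+L_{a}F(u_{w,a},\alpha_{w,a})(p)+B_{wi}(y-g_{wi})+\sigma_{wi}(Z_{wi}(y))+O_{M}(\kappa/n).
\end{equation}
\end{lemma}

\begin{proof}
The arguments of $K$ in (\ref{recursion}) have length $\gtrsim\frac1n$. So $K-K_{0}$ contributes to the sum a function of size $O(\kappa/n)$ with Lipschitz constant $O(\kappa)$. The kernel $K_{0}$ contributes nothing when $j$ is on the plate of $i$. The remaining terms have total Lipschitz constant at most $C_{M}nr_{wi}\leq C_{M}\kappa$. Thus $\Lip(H_{wi})\leq\frac12\Lip(H_{w})+C_{M}\kappa$, which proves the first assertion. It follows that $H_{w}(S_{wi}(y))=H_{w}(z_{wi})+O_{M}(\kappa/n)$.

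The terms not yet accounted for are $\sigma_{wi}(Z_{wi}(y))$ and those with $a=b=c$. Since $2Mm_{wj}=\rho_{\alpha_{w,a}}(p')/n^{d-1}$ for $j=(a,p')$, the latter add up to
\[
L_{a}\,\E_{p'}\,\rho_{\alpha_{w,a}}(p')\int K_{\flat}\Big(p-p'+\frac{L_{a}^{-1}(Z_{wi}(y)-\xi)}{n}\Big)\,d\nu_{wj}(\xi).
\]
By (\ref{small}) we may apply (\ref{flat}). The main term there is affine in $\xi$, so by Lemma \ref{geometry} integration replaces $\xi$ with $L_{a}u_{w,a}(p')$. This produces the second and third terms in (\ref{expansion}), with error $O(\kappa/n)$.
\end{proof}

\section{The stray fields}\label{S stray}

In this section $s=d-1$, the parameters $M$ and $\eta$ are fixed, and $n\rightarrow\infty$. We show that the stray fields are always small on average, and that they are uniformly small when neighbouring cells resemble each other. We write $\ex(\tau)\equiv\exp(2\pi\sqrt{-1}\,\tau)$. The only oscillatory estimate needed is the following standard one.

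\begin{lemma}\label{weyl}
Suppose that $\Psi_{n}\rightarrow\Psi$ in $C^{2}(Q)$ along a sequence of $n$, and that $\nabla\Psi\notin\Z^{d-1}$ almost everywhere. Let $D_{n}$ be uniformly bounded functions on $X$ with $\E_{x\sim\widetilde{x}}|D_{n}(x)-D_{n}(\widetilde{x})|\rightarrow0$. Then $\E_{x\in X}D_{n}(x)\,\ex(n\Psi_{n}(x))\rightarrow0$.
\end{lemma}

\begin{proof}
Fix $J$, and split all but a proportion $O(J/n)$ of $X$ into blocks $\{x_{0}+j/n:j\in\{0,\dots,J-1\}^{d-1}\}$. On each block replace $D_{n}$ with $D_{n}(x_{0})$, and $n\Psi_{n}$ with $n\Psi_{n}(x_{0})+j\cdot\nabla\Psi(x_{0})$. The total error tends to zero. So the upper limit of the modulus of the average is at most
\[
\sup_{n}\|D_{n}\|_{\infty}\int_{Q}\big|\E_{j}\,\ex(j\cdot\nabla\Psi(x))\big|\,dx.
\]
This tends to zero as $J\rightarrow\infty$, by dominated convergence.
\end{proof}

The hypothesis on $\nabla\Psi$ holds whenever $\Psi$ is real analytic and not affine, because the level sets of a nonconstant real analytic map on $Q$ have measure zero.

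\subsection{The phases}

Fix the plate $(a,p_{d})$ of $i$, a different plate $(b,p_{d}')$ for $j$, and an index $c$, with $a,b,c$ not all equal. There are at most $C_{M}$ such choices, so it suffices to estimate the corresponding part of (\ref{stray}). Write $p=(x,p_{d})$, $p'=(x',p_{d}')$ and $v\equiv v_{w,a}-v_{w,b}$, and set
\[
z(x,x')\equiv z_{wi}-z_{wj}=v+L_{a}p-L_{b}p',
\]
a formula that makes sense for all $x,x'\in Q$. The slope of $L_{c}^{-1}z$ is $t_{c}(z)\equiv z_{h}/(z_{d}-\theta_{c}z_{1})$. For $l\in\Z^{d-1}\setminus\{0\}$ define the phase $\Phi_{l}(x,x')\equiv l\cdot t_{c}(z(x,x'))$. Then $\Phi_{l}=U/Y$, where
\begin{align*}
U&=l\cdot(v_{h}+\lambda_{a}x-\lambda_{b}x'),\\
Y&=\lambda_{a}p_{d}-\lambda_{b}p_{d}'+v_{d}-\theta_{c}v_{1}+\lambda_{a}(\theta_{a}-\theta_{c})x_{1}-\lambda_{b}(\theta_{b}-\theta_{c})x_{1}'.
\end{align*}
Here $|v|\leq2\eta$ and $|Y|\gtrsim\frac1M$, and $v=0$ if $a=b$.

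Since $\psi$ and $\chi$ are smooth with mean zero, their Fourier series give
\[
K_{\flat,c}(z)=\sum_{l\neq0}G_{l}(z)\,\ex(nl\cdot t_{c}(z)).
\]
The $G_{l}$ do not depend on $n$. On the region where $|z|\leq2$ and $|z_{d}-\theta_{c}z_{1}|\gtrsim\frac1M$, they have $C^{1}$ norm at most $C_{M}|l|^{-d-5}$. By Taylor's formula, our part of $\sigma_{wi}(\zeta)$ therefore equals
\begin{equation}\label{modes}
\sum_{l\neq0}\E_{x'\in X}\,D_{l}(x,x')\,\ex(n\Phi_{l}(x,x'))+O_{M}(1/n),
\end{equation}
where, with $z=z(x,x')$,
\[
D_{l}(x,x')\equiv\rho_{\alpha_{w,b}}(p')\,G_{l}(z)\int\ex\big(l\cdot\nabla t_{c}(z)(\zeta-\xi)\big)\,d\nu_{wj}(\xi).
\]
Let $\mathsf{d}(\nu,\widetilde{\nu})\equiv\sup_{\Lip(f)\leq1}|\int f\,d(\nu-\widetilde{\nu})|$ be the Wasserstein distance. Uniformly in $\zeta\in\B$, the amplitudes satisfy
\begin{gather}
|D_{l}|\leq C_{M}|l|^{-d-5},\qquad|\nabla_{x}D_{l}|\leq C_{M},\label{amp1}\\
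|D_{l}(x,x')-D_{l}(x,\widetilde{x}')|\leq C_{M}\big(\tfrac1n+\mathsf{d}(\nu_{wj},\nu_{w\widetilde{\jmath}})\big),\label{amp2}
\end{gather}
where $j\sim\widetilde{\jmath}$ are the letters corresponding to neighbours $x'\sim\widetilde{x}'$.

\begin{lemma}\label{phases}
The phases have the following properties.
\begin{enumerate}
\item The mixed Hessian $\nabla_{x}\nabla_{x'}\Phi_{l}$ does not vanish identically.
\item There is $\delta_{M}>0$, depending only on $d$ and $M$, such that if $0<|l|\leq\delta_{M}\eta^{-1/2}$, then for \textbf{every} $x\in Q$ we have $\nabla_{x'}\Phi_{l}(x,x')\notin\Z^{d-1}$ for almost every $x'\in Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $b=c\neq a$, then $\nabla_{x'}\Phi_{l}=-\lambda_{b}l/Y$, and $Y$ depends on $x_{1}$. The case $a=c\neq b$ is symmetric. If $c$ differs from both $a$ and $b$, then $\partial_{x_{1}}Y$ and $\partial_{x_{1}'}Y$ are nonzero constants, and
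\[
Y^{3}\partial_{x_{1}}\partial_{x_{1}'}\Phi_{l}=2U\,\partial_{x_{1}}Y\,\partial_{x_{1}'}Y-Y\big(\partial_{x_{1}}U\,\partial_{x_{1}'}Y+\partial_{x_{1}'}U\,\partial_{x_{1}}Y\big).
\]
If this vanishes identically, then $U=\gamma Y$ for a constant $\gamma$, and $\gamma\neq0$ since $l\neq0$. The coefficients of $x_{1}$ and $x_{1}'$ give $\gamma(\theta_{a}-\theta_{c})=l_{1}=\gamma(\theta_{b}-\theta_{c})$, so $a=b$. But then $U(0,0)=0\neq Y(0,0)$, a contradiction.

(2) Suppose first that $a=b\neq c$. As functions of $x'$, both $U$ and $Y$ are affine and nonconstant, and at $x'=x$ only $U$ vanishes. Hence $U/Y$ is not affine, which suffices.

Now suppose that $a\neq b$. Then
\[
\nabla_{x'}\Phi_{l}=-\omega l+O_{M}(\eta|l|),\qquad\omega\equiv\frac{\lambda_{b}}{\lambda_{a}p_{d}-\lambda_{b}p_{d}'}.
\]
The ratio $\lambda_{a}/\lambda_{b}=(M+a\sqrt2)/(M+b\sqrt2)$ is irrational, so $\omega$ is a quadratic irrational, taken from a finite list determined by $M$. By Liouville's inequality $\dist(\omega l,\Z^{d-1})\geq1/(C_{M}|l|)$. This exceeds the error term when $|l|\leq\delta_{M}\eta^{-1/2}$ and $\delta_{M}$ is small.
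\end{proof}

\subsection{The estimate in the mean}

\begin{proposition}\label{mean}
As $n\rightarrow\infty$ we have $\E_{i\in\mathcal{I}}\|\sigma_{wi}\|^{2}\rightarrow0$, uniformly over all states and all words $w$.
\end{proposition}

\begin{proof}
Take any sequence of values of $n$ tending to infinity, with states and words. Passing to a subsequence, we may assume that each $v_{w,a}$ converges. Then each phase $\Phi_{l}$ converges in $C^{2}$ to a phase $\Phi_{l}^{\infty}$ of the same form. By (\ref{trivial}) and a finite net in $\B$, it suffices to consider a fixed $\zeta$. By (\ref{amp1}) it suffices to consider a fixed $l$ in (\ref{modes}). The mean square over $x$ of that term is
\begin{equation}\label{square}
\E_{x',x''\in X}\Big\{\E_{x\in X}\,D_{l}(x,x')\cdot\overline{D_{l}(x,x'')}\ \ex\big(n\Phi_{l}(x,x')-n\Phi_{l}(x,x'')\big)\Big\}.
\end{equation}
By part (1) of Lemma \ref{phases}, the real analytic map $\nabla_{x}\Phi_{l}^{\infty}(x,x')-\nabla_{x}\Phi_{l}^{\infty}(x,x'')$ is not constant on $Q^{3}$. So for almost every $(x',x'')$, it avoids $\Z^{d-1}$ for almost every $x$. Regard the expression in braces as a step function on $Q^{2}$. Its amplitude is Lipschitz in $x$ by (\ref{amp1}), so Lemma \ref{weyl} shows that it tends to zero almost everywhere. It is also bounded, and hence (\ref{square}) tends to zero.
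\end{proof}

\subsection{The uniform estimate}

Define the \emph{roughness} of a word $w$ by
\[
\mathsf{R}(w)\equiv\E_{i\sim\widetilde{\imath}}\ \mathsf{d}(\nu_{wi},\nu_{w\widetilde{\imath}}),
\]
the average being over all pairs of neighbours in $\mathcal{I}$.

\begin{proposition}\label{uniform}
Along any sequence of values of $n$ tending to infinity, with states and words $w$ such that $\mathsf{R}(w)\rightarrow0$, we have
\[
\limsup_{n\rightarrow\infty}\ \max_{i\in\mathcal{I}}\|\sigma_{wi}\|\leq C_{M}\eta^{3}.
\]
\end{proposition}

\begin{proof}
For each $n$ choose $i$ and $\zeta$ at which the maximum is attained. Passing to a subsequence that realizes the upper limit, we may assume that the plate of $i$ is fixed, and that $x$ and all of the $v_{w,a}$ converge. If $|l|\leq\delta_{M}\eta^{-1/2}$, then the $l^{th}$ term of (\ref{modes}) tends to zero, by (\ref{amp2}), part (2) of Lemma \ref{phases}, and Lemma \ref{weyl} in the variable $x'$. By (\ref{amp1}), the remaining terms add up to at most $C_{M}(\delta_{M}\eta^{-1/2})^{-6}$.
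\end{proof}

\section{Redistribution and the norm inequality}\label{S redist}

Fix $K\in\mathcal{U}$. Our aim is to find a state that is \emph{balanced}, in the sense that
\begin{equation}\label{balanced}
\int H_{wi}\,d\mu_{wi}=H_{w}(0)\qquad\text{for all }w\text{ and }i.
\end{equation}

\subsection{The fixed point}

For any state and $i=(a,p)$, define a remainder $f_{wi}\in\R^{d}$ by the identity
\begin{equation}\label{remainder}
\int H_{wi}\,d\mu_{wi}-H_{w}(0)=B_{w}z_{wi}+L_{a}F(u_{w,a},\alpha_{w,a})(p)+f_{wi}.
\end{equation}
Integrating (\ref{expansion}) and using Lemma \ref{geometry}, we obtain
\[
f_{wi}=\big\{H_{w}(z_{wi})-H_{w}(0)-B_{w}z_{wi}\big\}+\int\sigma_{wi}\,d\nu_{wi}+O_{M}(\kappa/n).
\]
The term in braces vanishes if $w$ is empty. Otherwise it is at most $2\|\sigma_{w}\|+C_{M}\kappa/n$, by (\ref{expansion}) for the word $w$. It is also $C_{M}$-Lipschitz as a function of $z_{wi}$, by Lemma \ref{fields}. Hence
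\begin{align}
|f_{wi}|&\leq2\|\sigma_{w}\|+\|\sigma_{wi}\|+C_{M}\kappa/n,\label{f size}\\
|f_{wi}-f_{w\widetilde{\imath}}|&\leq\|\sigma_{wi}\|+\|\sigma_{w\widetilde{\imath}}\|+C_{M}/n,\qquad i\sim\widetilde{\imath}.\label{f smooth}
\end{align}
For a general state the remainders need not be small, and so we truncate them. Let $\widehat{f}_{wi}$ be the point of the ball $\eta^{2}\kappa\B$ that is nearest to $f_{wi}$. This projection is $1$-Lipschitz and fixes the origin, so (\ref{f size}) and (\ref{f smooth}) hold for $\widehat{f}$ as well.

We now define a new state from the given one. For each $w$ and $a$ put
\begin{equation}\label{def h}
h_{w,a}(p)\equiv-L_{a}^{-1}\big(B_{w}L_{a}p+\widehat{f}_{wi}\big),\qquad i=(a,p).
\end{equation}
Then $\|h_{w,a}\|_{\infty}\leq8d(C_{2}+1)\kappa\leq r_{0}$, and we may set
\[
(u_{w,a}^{\ast},\alpha_{w,a}^{\ast},\beta_{w,a}^{\ast})\equiv\Lambda(h_{w,a}),\qquad v_{w,a}^{\ast}\equiv B_{w}^{-1}L_{a}\beta_{w,a}^{\ast}.
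\]
By Proposition \ref{rigid},
\begin{equation}\label{solved}
B_{w}(v_{w,a}^{\ast}+L_{a}p)+L_{a}F(u_{w,a}^{\ast},\alpha_{w,a}^{\ast})(p)+\widehat{f}_{wi}=0.
\end{equation}
The first two bounds in (\ref{state}) hold for the starred quantities with $C_{1}\equiv8dC_{0}(C_{2}+1)$. For the third, average (\ref{solved}) against $\rho_{\alpha_{w,a}^{\ast}}$. The force drops out by (\ref{newton}), and then (\ref{centred}) and (\ref{trap}) give
\begin{equation}\label{translation}
|v_{w,a}^{\ast}|\leq\frac{C}{n}+\frac{C}{\kappa}\,\E_{p\in\Pi}|\widehat{f}_{wi}|\leq\frac{C}{n}+C\eta^{2}\leq\eta.
\end{equation}

Thus we have a map from the set of states to itself. This set is convex, and it is compact in the product topology. Each similarity $S_{w}$ and each mass $m_{w}$ depends continuously on finitely many coordinates. Since the cells shrink uniformly, each $\mu_{w}$ depends weakly continuously on the state. The arguments of $K$ in (\ref{recursion}) stay away from the origin, so each $f_{wi}$ is continuous too. Our map is therefore continuous, and by the Schauder--Tychonoff theorem it has a \emph{fixed state}.

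\subsection{Removal of the truncation}

\begin{lemma}\label{smooth}
Let $s=d-1$. As $n\rightarrow\infty$ we have $\mathsf{R}(w)\rightarrow0$, uniformly over $K\in\mathcal{U}$, over the corresponding fixed states, and over all words $w$.
\end{lemma}

\begin{proof}
We write $o(1)$ for quantities that tend to zero with this uniformity. By (\ref{f size}) and Proposition \ref{mean}, every word $w'$ satisfies
\[
\big(\E_{j\in\mathcal{I}}|\widehat{f}_{w'j}|^{2}\big)^{1/2}\leq2\|\sigma_{w'}\|+o(1).
\]
Apply this to $w'=wi$ and $w'=w\widetilde{\imath}$, where $i=(a,p)$ and $\widetilde{\imath}=(a,\widetilde{p})$ are neighbours, and abbreviate $\Sigma\equiv\|\sigma_{wi}\|+\|\sigma_{w\widetilde{\imath}}\|$. For each frame $b$, (\ref{translation}) gives
\[
|v_{wi,b}|+|v_{w\widetilde{\imath},b}|\leq C_{M}\Sigma+o(1),
\]
while (\ref{lip}) with $q=2$, together with (\ref{def h}) and (\ref{trap}), gives
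\[
|\alpha_{wi,b}-\alpha_{w\widetilde{\imath},b}|\leq C_{0}\|h_{wi,b}-h_{w\widetilde{\imath},b}\|_{2}\leq C_{M}\Sigma+o(1).
\]
By (\ref{small}), the measure $\mu_{w'}$ is within Wasserstein distance $\max_{b}|v_{w',b}|+C/n$ of the measure $\sum_{j=(b,p')}m_{w'j}\delta_{L_{b}p'}$. The latter depends only on the parameters $\alpha_{w',b}$, and is Lipschitz in them. Hence
\[
\mathsf{d}(\mu_{wi},\mu_{w\widetilde{\imath}})\leq C_{M}\Sigma+o(1).
\]
The barycentres $g_{wi}$ and $g_{w\widetilde{\imath}}$ differ by at most this distance, and $|nr_{wi}-nr_{w\widetilde{\imath}}|\leq C/n$. Moreover, (\ref{neigh}) and (\ref{f smooth}) give
\[
|u_{w,a}(p)-u_{w,a}(\widetilde{p})|\leq C\Sigma+o(1).
\]
From the definition of $Z_{wi}$ we conclude that $\mathsf{d}(\nu_{wi},\nu_{w\widetilde{\imath}})\leq C_{M}\Sigma+o(1)$. Averaging over neighbours gives $\mathsf{R}(w)\leq C_{M}\E_{i}\|\sigma_{wi}\|+o(1)$, and a second application of Proposition \ref{mean} finishes the proof.
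\end{proof}

\begin{proposition}\label{exists}
If $\eta$ is sufficiently small, and then $n$ is sufficiently large, every $K\in\mathcal{U}$ admits a balanced state.
\end{proposition}

\begin{proof}
By (\ref{remainder}) and (\ref{solved}), a fixed state is balanced as soon as $|f_{wi}|\leq\eta^{2}\kappa$ for all $w$ and $i$. If $s<d-1$ there are no stray fields, and this follows from (\ref{f size}) for large $n$.

Let $s=d-1$. For all large $n$, all fixed states satisfy $\sup_{w}\|\sigma_{w}\|\leq2C_{M}\eta^{3}$, with $C_{M}$ as in Proposition \ref{uniform}. Indeed, a sequence of exceptions would contradict that proposition, in view of Lemma \ref{smooth}. So (\ref{f size}) gives $|f_{wi}|\leq C_{M}'(\eta^{3}+\frac1n)$. Since $\kappa=(2M)^{-1/s}$ does not depend on $\eta$ or $n$, this is less than $\eta^{2}\kappa$ for small $\eta$ and large $n$.
\end{proof}

\subsection{The testing condition}

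We now fix $M$, $\eta$ and $n$ as in Proposition \ref{exists}, and for the rest of this section we allow all constants to depend on them. Let $K\in\mathcal{U}$, and let $\mu$ be the measure of a balanced state. Integrate (\ref{recursion}) against $m_{wi}\mu_{wi}$ and sum over $i$. The double sum vanishes because $K$ is odd, and so
\[
\sum_{i}m_{wi}\int H_{wi}\,d\mu_{wi}=\int H_{w}\,d\mu_{w}.
\]
By (\ref{balanced}) the integrals on the left are all equal, so each of them equals the integral on the right. By induction,
\[
\int H_{w}\,d\mu_{w}=\kappa g_{\emptyset}\qquad\text{for \textbf{every} word }w.
\]
With the Lipschitz bound of Lemma \ref{fields}, this shows that the fields $H_{w}$ are uniformly bounded on $\B$. By (\ref{gaps}), this means that $|T_{2\ell_{w}}\mathbf{1}(x)|\leq C$ for $x\in E_{w}$. Consecutive scales $\ell_{w}$ are comparable and $\mu$ is $s$-regular, so we obtain the testing condition
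\begin{equation}\label{testing}
\sup_{\varepsilon>0}\ \sup_{x\in E}\ |T_{\varepsilon}\mathbf{1}(x)|<\infty.
\end{equation}

\subsection{The norm inequality}

We use the following special case of the $T1$ theorem on spaces of homogeneous type \cite{DaJoSe}, see also \cite{Chr}. The weak boundedness property is automatic for antisymmetric kernels.

\begin{theorem}\label{T1}
Let $\mu$ be a finite $s$-regular measure, and let $\mathsf{K}(x,y)$ be a bounded antisymmetric kernel on its support such that
\[
|\mathsf{K}(x,y)|\leq\frac{1}{|x-y|^{s}},\qquad|\mathsf{K}(x,y)-\mathsf{K}(x',y)|\leq\frac{|x-x'|}{|x-y|^{s+1}}\quad\text{for }|x-x'|\leq\tfrac12|x-y|,
\]
and $\sup_{x}|\int\mathsf{K}(x,y)\,d\mu(y)|\leq1$. Then the operator with kernel $\mathsf{K}$ is bounded on $L^{2}(\mu)$, with norm depending only on $d$, $s$ and the regularity constant of $\mu$.
\end{theorem}

Choose $\varphi\in C_{c}^{\infty}((1,2))$ with $\varphi\geq0$ and $\int\varphi=1$. By (\ref{testing}), Theorem \ref{T1} applies, uniformly in $\varepsilon$, to a fixed multiple of each component of the smooth truncation $\int T_{\tau\varepsilon}\,\varphi(\tau)\,d\tau$. This differs from $T_{\varepsilon}$ by an operator dominated by the Hardy--Littlewood maximal function of $\mu$. Thus (\ref{norm}) holds. Together with Lemma \ref{geometry}, this shows that $\mathcal{U}\subset\mathcal{B}_{s}$, which is part (1) of Theorem \ref{stable}.

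\section{Elliptic kernels and principal values}

\subsection{Narrow cones}

If $K\in\mathcal{B}_{s}$ and $\Delta$ is an invertible linear map, then $K\circ\Delta\in\mathcal{B}_{s}$. To see this, use the image of $\mu$ under $\Delta^{-1}$, and control the change of truncation by the maximal function. Now let $K_{\ast}\in\mathcal{K}_{s}$ and $\delta>0$, and take $\Delta z\equiv(z_{h}/\delta,z_{d})$. For large $\tau$ we have $K_{0}+\tau^{-1}K_{\ast}\circ\Delta^{-1}\in\mathcal{U}$, and hence $K_{\ast}+\tau K_{0}\circ\Delta\in\mathcal{B}_{s}$. This kernel agrees with $K_{\ast}$ outside the cone $\{\delta_{0}|z_{h}|<\delta|z_{d}|\}$. This proves part (2) of Theorem \ref{stable}.

\subsection{Ellipticity}

Choose $\varepsilon_{0}>0$ so small that $K_{0}+\varepsilon_{0}z/|z|^{s+1}\in\mathcal{U}$. On the unit sphere, $K_{0}$ can be approximated in $C^{1}$ by odd polynomial maps. After multiplying the homogeneous parts by even powers of $|z|$, we see that $K_{0}$ is a limit in $\mathcal{K}_{s}$ of kernels $K_{1}=P_{1}(z)/|z|^{k+s}$, with $P_{1}$ homogeneous of odd degree $k$. For such a $K_{1}$ and a real $d\times d$ matrix $\mathsf{A}$, let
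\[
K(z)\equiv K_{1}(z)+\varepsilon_{0}\frac{\mathsf{A}z}{|z|^{s+1}}=\frac{P_{1}(z)+\varepsilon_{0}|z|^{k-1}\mathsf{A}z}{|z|^{k+s}}.
\]
This has the form required in Theorem \ref{main}. Fix $K_{1}$ so close to $K_{0}$ that, for all $\mathsf{A}$ near the identity, we have $K\in\mathcal{U}$ and
\begin{equation}\label{near Riesz}
\Big|K(z)-\varepsilon_{0}\frac{z}{|z|^{s+1}}\Big|\leq\frac{\varepsilon_{0}}{4d\,|z|^{s}},\qquad z\in\mathcal{C}.
\end{equation}

If $\Omega:\mathbb{S}^{d-1}\rightarrow\R^{d}$ is smooth, then $\{(z,\mathsf{A}):\Omega(z)+\mathsf{A}z=0\}$ is a manifold of dimension $d^{2}-1$, because the defining map is a submersion in $\mathsf{A}$. Its projection to the space of matrices has measure zero. Hence $K$ has no zeros for almost every $\mathsf{A}$. The same argument applies to $\widehat{K}$. Indeed, away from the origin $\widehat{K_{1}}$ is smooth, purely imaginary and homogeneous of degree $s-d$, while the transform of $z/|z|^{s+1}$ is a nonzero imaginary multiple of $\xi/|\xi|^{d-s+1}$. So we can choose $\mathsf{A}$ near the identity for which $K$ is elliptic. By Section \ref{S redist}, this kernel satisfies (\ref{norm}) for the measure $\mu$ of a balanced state.

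\subsection{Failure of principal values}

Let $i_{0}=(1,p_{0})$, where $p_{0}$ is the corner of the upper plate whose horizontal coordinates are largest, and let $e\equiv e_{1}+\dots+e_{d-1}$. Every other point $p$ of that plate satisfies $e\cdot(p_{0}-p)\geq|p_{0}-p|$. Suppose that $x\in E_{wi_{0}}$ and $y\in E_{wj}$, where $j\neq i_{0}$ is on the plate of $i_{0}$. Then by (\ref{small}) we have $x-y\in\mathcal{C}$ and $e\cdot(x-y)\geq\frac12|x-y|$. Hence (\ref{near Riesz}) gives
\[
e\cdot K(x-y)\geq\frac{\varepsilon_{0}}{4|x-y|^{s}}.
\]
By (\ref{gaps}) and the separation of the plates, the annulus $\{y:2\ell_{wi_{0}}<|x-y|\leq\ell_{w}/n\}$ meets $E$ only in such cells $E_{wj}$. Since $\lambda_{1}\leq\frac13$, it contains the whole of $E_{wj}$ for a neighbour $j$ of $i_{0}$, and this cell has measure $\ell_{w}^{s}/N$. Therefore
\[
e\cdot\big(T_{2\ell_{wi_{0}}}\mathbf{1}(x)-T_{\ell_{w}/n}\mathbf{1}(x)\big)\geq\frac{\varepsilon_{0}n^{s}}{4N},\qquad x\in E_{wi_{0}},
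\]
and the right side does not depend on $w$. Finally, $\mu(E_{wi_{0}})=\mu(E_{w})/N$ for every $w$, so $\mu$-almost every $x$ lies in $E_{wi_{0}}$ for infinitely many words $w$. At each such point $T_{\varepsilon}\mathbf{1}(x)$ has no limit as $\varepsilon\rightarrow0$. Theorem \ref{main} is now proved.

\end{document}
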